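\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\om}{\omega}
\newcommand{\ct}{\chi_{\triangle}}
\newcommand{\sm}{\setminus}

\title{A characterisation of perfectly divisible bull-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a bull-free graph is perfectly divisible if and only if all
its triangle-free induced subgraphs are 3-colourable. This answers a
question of Chen, Maniya, Wu and Yu, who proved the equivalence for graphs
that also exclude a house, a hammer or a diamond. It follows that the
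bull-free minimally nonperfectly divisible graphs are exactly the
triangle-free 4-vertex-critical graphs. The same reduction shows that a
bull-free graph \(G\) whose triangle-free induced subgraphs are
\(t\)-colourable, where \(t\geq2\), satisfies
\[
 \chi(G)\leq\om(G)^{\lceil\log_2t\rceil+5}.
\]
No exponent below \(\log_2t\) is possible. Hajebi had determined the best
exponent up to a constant factor, and our bound determines it up to an
additive constant.
\end{abstract}

\medskip
\noindent\textbf{Keywords.}
Perfect divisibility; bull-free graph; triangle-free graph;
\(\chi\)-boundedness; perfect graph.

\smallskip
\noindent\textbf{Mathematics Subject Classification (2020).}
05C17; 05C15; 05C75.

\section{Introduction}

Graphs in this paper are finite and have no loops or parallel edges. We
write \(\chi(G)\) for the chromatic number of \(G\) and \(\om(G)\) for its
clique number. The largest chromatic number of a triangle-free induced
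subgraph of \(G\) is denoted by \(\ct(G)\). The \emph{bull} consists of a
triangle and two disjoint pendant edges, and a graph is \emph{bull-free}
if it has no induced bull.

A \emph{perfect division} of a graph \(H\) is a partition \((A,B)\) of
\(V(H)\) in which \(H[A]\) is perfect and \(\om(H[B])<\om(H)\). Following
Ho\`ang \cite{Hoang2018}, we call \(G\) \emph{perfectly divisible} if all
its nonempty induced subgraphs have one. It is \emph{perfectly weight
divisible} if the same holds, for every positive integral vertex weighting,
with maximum clique weight in place of clique number. Perfectly divisible
graphs satisfy \(\chi\leq\binom{\om+1}{2}\)
\cite{ChudnovskySivaraman2019}, and so they satisfy \(\ct\leq3\).

The condition \(\ct\leq3\) is not sufficient in general. L.~Chen
\cite{Chen2026} constructed graphs of clique number three that are
minimally nonperfectly divisible (MNPD), and all of them satisfy it. For
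bull-free graphs, on the other hand, there is a series of positive results.
Chudnovsky and Sivaraman proved perfect divisibility when odd holes or
\(P_5\) are also excluded \cite{ChudnovskySivaraman2019}, and Karthick,
Kaufmann and Sivaraman did so for the fork \cite{KKS2022}. R.~Chen, Maniya,
Wu and Yu \cite{CMWY2026} added even holes, \(4K_1\) and several other
cases, and raised the general question.

\begin{problem}\label{prob:main}
For which classes of graphs is every bull-free member perfectly divisible
\cite[Section~1]{CMWY2026}?
\end{problem}

They showed that \(\ct\leq3\) is sufficient for bull-free graphs with no
induced house, for those with no induced hammer, and for those with no
induced diamond \cite[Theorem~4]{CMWY2026}. We show that no second
forbidden subgraph is needed.

\begin{theorem}\label{thm:main}
The following are equivalent for a bull-free graph \(G\).
\begin{enumerate}
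\item \(G\) is perfectly divisible.
\item \(G\) is perfectly weight divisible.
\item Every nonempty induced subgraph \(H\) of \(G\) has a perfect induced
subgraph that meets all maximal cliques of \(H\).
\item \(\ct(G)\leq3\).
\end{enumerate}
\end{theorem}

The proof also gives information when \(\ct(G)\) is large. Thomass\'e,
Trotignon and Vu\v{s}kovi\'c bounded the chromatic number of a bull-free
graph in terms of \(\om\) and \(\ct\) \cite{TTV2017}. For \(\ct\leq t\),
Chudnovsky, Cook, Davies and Oum obtained a bound \(\om^{O(t)}\)
\cite{CCDO}. Hajebi improved this to \(\om^{O(\log t)}\) and showed that the
exponent has the right order \cite{Hajebi2025}. We determine its leading
constant.

\begin{theorem}\label{thm:chi}
Let \(t\geq2\) be an integer. Every bull-free graph \(G\) with
\(\ct(G)\leq t\) satisfies
\[
 \chi(G)\leq\om(G)^{\lceil\log_2t\rceil+5}.
\]
For every \(m\geq1\), some such graph has \(\om(G)=2^m\) and
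\(\chi(G)\geq\om(G)^{\log_2t}\).
\end{theorem}

Theorem~\ref{thm:main} has the following consequences.
\begin{enumerate}
\item \emph{Perfect-Pollyanna classes.}
In the language of \cite{CMWY2026}, the class of all bull-free graphs is
perfect-Pollyanna. The hereditary classes sought in
Problem~\ref{prob:main} are precisely those whose triangle-free members
are 3-colourable.
\item \emph{The quadratic bound.}
Sivaraman asked whether a graph is perfectly divisible whenever all its
induced subgraphs satisfy \(\chi\leq\binom{\om+1}{2}\). Wang and Xia showed
that the answer is negative \cite{WangXia2026}. It is affirmative for
bull-free graphs, where only the case \(\om=2\) of the bound is needed.
\item \emph{Minimal graphs.}
The bull-free MNPD graphs are the triangle-free 4-vertex-critical graphs.
Such a graph has no clique cutset and has minimum degree at least three.
Hence Ho\`ang's conjectures that MNPD graphs have no clique cutset and no
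bisimplicial vertex \cite{Hoang2026}, both disproved in \cite{Chen2026},
are true for bull-free graphs.
\item \emph{Weights.}
Perfect divisibility and perfect weight divisibility differ in general
\cite{Chen2026,HuXuZhuang2026}, but they coincide for bull-free graphs.
\end{enumerate}

Our extension step resembles Chen's construction. He views a
graph as a base with rooted pieces attached, divides the base first, and
extends the division over each piece according to the side on which its
root lies. His graphs have no perfect division because each intact piece
accepts only one side for its root. Here the situation is the
opposite. After the standard reductions of
\cite{ChudnovskySivaraman2019}, we show that a bull-free graph with a
triangle always has a piece that accepts every choice made in the base. The
piece is either a single vertex or a four-vertex path rooted at its ends.
The induction therefore stops only at triangle-free graphs.

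To locate the piece, we find an edge of a triangle with no neighbour in
some odd hole. We then enlarge the hole as far as possible to a connected
set that still misses the neighbourhood of such an edge. The component
containing that edge, beyond the neighbourhood of the set, is a clique, and
the piece is found there. The configurations that arise resemble the clique
connectors and homogeneous pairs in Chudnovsky's structure theorem for
bull-free graphs \cite{Chudnovsky2012}. Like Hajebi, we avoid that theorem
and rely on a result of Chudnovsky and Safra.

Section~\ref{sec:preliminaries} finds the edge and the hole, and
Section~\ref{sec:extension} proves the extension lemma.
Section~\ref{sec:clique} analyses the clique. Theorem~\ref{thm:main} is
proved in Section~\ref{sec:characterisation}, and Theorem~\ref{thm:chi} in
Section~\ref{sec:chromatic} and Appendix~\ref{app:lower}.

\section{Preliminaries and the odd holes}\label{sec:preliminaries}

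We identify a set of vertices with the subgraph it induces. The
neighbourhood of \(v\) is \(N(v)\), and
\(M(v)=V(G)\sm(N(v)\cup\{v\})\). A vertex outside a set \(X\) is
\emph{complete} to \(X\) if it is adjacent to every vertex of \(X\), and
\emph{anticomplete} to \(X\) if it is adjacent to none. The same words are
used for disjoint sets. A vertex \emph{splits} an edge if it is not an end
of the edge and is adjacent to exactly one end. A \emph{triangle edge} is
an edge that lies in a triangle of \(G\).

A set \(X\) is a \emph{module} if every vertex outside \(X\) is complete or
anticomplete to it. The union of two intersecting modules is a module. A
graph is \emph{prime} if each proper module has at most one vertex. Holes
(induced cycles of length at least four) and antiholes (their complements)
are prime when they have at least five vertices. A graph is \emph{locally
perfect} if every \(N(v)\) is perfect.

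We use three known theorems.

\begin{theorem}[\cite{CRST2006}]\label{thm:spgt}
The imperfect graphs are exactly those with an odd hole or an odd antihole.
\end{theorem}

\begin{theorem}[Lov\'asz \cite{Lovasz1972}]\label{thm:lovasz}
Substituting a perfect graph for a vertex of a perfect graph gives a
perfect graph.
\end{theorem}

\begin{theorem}[Chudnovsky and Safra {\cite[1.4 and 4.3]{ChudnovskySafra2008}}]
\label{thm:safra}
For every vertex \(v\) of a prime bull-free graph, at least one of \(N(v)\)
and \(M(v)\) is perfect.
\end{theorem}

Given a triangle and one of its vertices \(x\), a vertex outside the
triangle is \emph{private at \(x\)} if \(x\) is its only neighbour in the
triangle. A bull-free graph has the following properties.
\begin{itemize}
\item[(B1)] Vertices that are private at different vertices of a triangle
are adjacent.
\item[(B2)] If \(xyz\) is a triangle and \(u\) is private at \(x\), then
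every vertex that splits \(yz\) is adjacent to \(x\) or \(u\).
\item[(B3)] If \(x\notin X\) has a neighbour that is anticomplete to \(X\),
then each component of \(N(x)\cap X\) is a module of \(G[X]\).
\end{itemize}
Here (B1) restates the definition and (B2) follows from it. For (B3), a
vertex of \(X\) that has a neighbour and a nonneighbour in the component,
but lies outside it, splits one of its edges and is nonadjacent to \(x\).
This contradicts (B2).

Call a graph \emph{wide} if it is connected, prime and bull-free, and no
\(M(v)\) is perfect. By Theorem~\ref{thm:safra}, wide graphs are locally
perfect. The next lemma appears in essence in \cite[Section~3]{CMWY2026}.

\begin{lemma}\label{lem:wide}
Let \(G\) be wide.
\begin{enumerate}
\item No vertex is complete to an odd hole.
\item If \(x\) has a neighbour anticomplete to an odd hole \(C\), then
\(N(x)\cap C\) is independent.
\item Every vertex is anticomplete to some odd hole.
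\end{enumerate}
\end{lemma}

\begin{proof}
Local perfection gives (i), and also its analogue for odd antiholes. Since
odd holes and odd antiholes are prime, (B3) now gives (ii) and its analogue
for odd antiholes.

If (iii) fails for \(v\), then \(M(v)\) contains an antihole \(Z\) on
\(n\geq7\) vertices. As \(G\) is connected, some vertex \(x\) has a
neighbour in \(Z\) and a neighbour anticomplete to \(Z\). Number \(Z\) as
\(z_1,\ldots,z_n\), with cyclically consecutive vertices nonadjacent, so
that \(z_1\in N(x)\cap Z\subseteq\{z_1,z_2\}\). In the triangle
\(z_1z_3z_{n-1}\), the nonadjacent vertices \(x\) and \(z_n\) are private
at \(z_1\) and \(z_3\). This contradicts (B1).
\end{proof}

A vertex \emph{covers} a hole of length five if it has exactly four
neighbours in it.

\begin{lemma}\label{lem:replace}
Let \(C\) be an odd hole in a bull-free graph, and let \(E\subseteq C\) be
nonempty and independent. Suppose that \(d\notin C\) is anticomplete to
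\(E\) and adjacent to every vertex of \(C\) with a neighbour in \(E\). Then
\((C\sm E)\cup\{d\}\) contains an odd hole, or \(C\) has length five and
\(d\) covers it.
\end{lemma}

\begin{proof}
Consider the maximal runs of consecutive neighbours of \(d\) on \(C\). A
run of exactly two vertices gives a bull together with \(d\) and the two
vertices next to the run. Suppose that a run ends with \(c_1,c_2,c_3,c_4\),
and let \(c_5\) be the next vertex. Applying (B1) to \(dc_3c_4\) shows that
\(c_1\) is adjacent to \(c_5\), which is the second outcome.

We may therefore assume that every run has one or three vertices. The
neighbours of \(d\) cut \(C\) into paths, and an even number of these have
length one. So some path has odd length at least three, and it forms an odd
hole with \(d\). This hole avoids \(E\), because each vertex of \(E\) is
the middle of a path of length two.
\end{proof}

\begin{lemma}\label{lem:edge}
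If a wide graph contains a triangle, then some triangle edge is
anticomplete to an odd hole.
\end{lemma}

\begin{proof}
Suppose not. For each vertex \(v\), fix an odd hole \(C_v\) anticomplete to
\(v\). For \(x\in N(v)\), put \(C_v(x)=N(x)\cap C_v\). This set is
independent by Lemma~\ref{lem:wide}, and it is nonempty if \(vx\) is a
triangle edge.

\smallskip\noindent\emph{The traces of a triangle.}
Let \(vxw\) be a triangle. We claim that
\begin{equation}\label{eq:traces}
\begin{gathered}
 C_v(x)\text{ and }C_v(w)\text{ are equal or disjoint,}\\
 \text{and they are equal if some vertex is private at }v.
\end{gathered}
\end{equation}
Suppose that \(c\) lies in both sets and \(p\) lies only in \(C_v(x)\). In
the triangle \(cxw\), the vertex \(p\) is private at \(x\), and both
neighbours of \(c\) on \(C_v\) are private at \(c\). Thus \(p\) is adjacent
to both of them, which is impossible in a hole of length at least five.
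Now suppose that the sets are disjoint, and take \(c\in C_v(x)\) and
\(d\in C_v(w)\). By (B1) applied to \(vxw\), the vertices \(c,d\) are
adjacent, and any vertex \(p\) private at \(v\) is adjacent to both. As
\(C_v(p)\) is independent, there is no such \(p\). This proves
\eqref{eq:traces}.

We also note a consequence of (B2). If \(E=C_v(x)=C_v(w)\) and \(f\) splits
\(xw\), then \(f\notin C_v\), and
\begin{equation}\label{eq:splitter}
\begin{gathered}
 \text{if \(f\) is anticomplete to \(E\), then \(f\) is adjacent}\\
 \text{to every vertex of \(C_v\) with a neighbour in \(E\).}
\end{gathered}
\end{equation}

\smallskip\noindent\emph{No hole is covered.}
Suppose that \(y\) covers the hole \(f\,f_1f_2f_3f_4\), with \(y\)
nonadjacent to \(f\). The vertex \(f_4\) is private at \(y\) in
\(yf_1f_2\), and \(f_1\) is private at \(y\) in \(yf_3f_4\). By
\eqref{eq:traces}, we can write
\[
 E=C_y(f_1)=C_y(f_2),\qquad E'=C_y(f_3)=C_y(f_4),
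\]
and these sets are equal or disjoint. If they were disjoint, then
\eqref{eq:splitter}, applied to the splitting vertices \(f_3\) and \(f_2\),
would show that each set contains all neighbours of the other on \(C_y\).
The odd hole \(C_y\) would then be bipartite. Hence \(E=E'\).

By Lemma~\ref{lem:wide}(i), \(f\) is anticomplete to \(E\). Since \(f\)
splits \(f_1f_2\), Lemma~\ref{lem:replace} applies to \(C_y\), \(E\) and
\(f\). The set \((C_y\sm E)\cup\{f\}\) is anticomplete to the triangle edge
\(yf_2\), so it contains no odd hole. Therefore \(f\) covers \(C_y\), and
its unique nonneighbour \(u\) on \(C_y\) is complete to
\(\{f_1,f_2,f_3,f_4\}\).

Repeat the argument with \(f\) covering \(C_y\). It shows that \(u\) covers
\(C_f\). Let \(f'\) be the nonneighbour of \(u\) on \(C_f\), and let \(v\)
be a neighbour of \(f'\) on \(C_f\). Then \(v\) is adjacent to \(u\) and
not to \(f\). If \(v\) is nonadjacent to both \(f_1\) and \(f_4\), then
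(B1), applied to \(uf_1f_2\) and \(uf_3f_4\), makes \(v\) adjacent to
\(f_2\) and \(f_3\). But then \(\{v,f_1,f_2,f_3,f_4\}\) is a bull. By
symmetry, \(v\) is therefore adjacent to \(f_1\). As \(C_f(f_1)\) is
independent, \(f_1\) is nonadjacent to \(f'\). In the triangle \(uf_1v\),
the nonadjacent vertices \(f\) and \(f'\) are now private at \(f_1\) and
\(v\), a contradiction.

\smallskip\noindent\emph{Moving a hole away from a triangle.}
Take a triangle. If the two sets in \eqref{eq:traces} are disjoint for one
of its vertices, then each of the other two vertices has a private
neighbour. So we can name the triangle \(kxw\) in such a way that
\[
 E=C_k(x)=C_k(w),\qquad E'=C_w(x)=C_w(k).
\]
Choose \(e\in E'\). Then \(kxe\) is a triangle and \(e\) splits \(xw\). By
\eqref{eq:traces}, \(C_k(e)\) is equal to \(E\) or disjoint from it.

Suppose that it is disjoint from \(E\). Take \(c\in E\) and a neighbour
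\(c'\) of \(c\) on \(C_k\). By \eqref{eq:splitter}, \(e\) is adjacent to
\(c'\). Thus \(c'c\,w\,k\,e\) is a hole covered by \(x\), a contradiction.

Hence \(C_k(e)=E\). Let \(d\) be a neighbour of \(e\) on \(C_w\). It is
anticomplete to \(\{k,x,w\}\), and so \(d\notin E\) and \(d\notin C_k\).
For \(c\in E\), the set \(C_w(c)\) contains \(e\), so it equals \(E'\) by
\eqref{eq:traces} applied to \(wxc\). Thus \(d\) is anticomplete to \(E\).
Applying (B1) to \(xce\) shows that \(d\) is adjacent to both neighbours of
\(c\) on \(C_k\). No hole is covered, so Lemma~\ref{lem:replace} gives an
odd hole in \((C_k\sm E)\cup\{d\}\). This hole is anticomplete to
\(\{k,x,w\}\), a contradiction.
\end{proof}

\section{A rooted extension lemma}\label{sec:extension}

A \emph{\(k\)-transversal} of \(G\) is a list of \(k\) perfect induced
subgraphs, possibly empty, whose union meets every maximal clique of \(G\).
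We now define the two pieces over which a \(k\)-transversal of the base can
always be extended.

A vertex \(v\) is \emph{redundant} if, for every maximal clique \(Q\)
containing \(v\), the set \(Q\sm\{v\}\) is a nonempty maximal clique of
\(G-v\). Suppose that \(v\) is neither isolated nor redundant. Then there
are a maximal clique \(Q\ni v\) and a vertex of \(M(v)\) complete to
\(Q\sm\{v\}\). We call that vertex a \emph{witness} for \(Q\).

A \emph{rooted path} is an induced path \(w\,z\,y\,w'\), with \emph{roots}
\(w,w'\), for which there are disjoint nonempty sets \(T,U\), outside the
path, with the following properties.
\begin{itemize}
\item[(R1)] \(N(z)=T\cup\{w,y\}\) and \(N(y)=T\cup\{z,w'\}\).
\item[(R2)] \(N(w)=T\cup U\cup\{z\}\) and \(N(w')=T\cup U\cup\{y\}\).
\item[(R3)] \(T\) is anticomplete to \(U\), and every vertex outside
\(T\cup\{w,z,y,w'\}\) with a neighbour in \(T\) is complete to \(U\).
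\end{itemize}

\begin{lemma}\label{lem:extension}
Suppose that every nonempty proper induced subgraph of \(G\) has a
\(k\)-transversal. If \(G\) has a redundant vertex or a rooted path, then
\(G\) has a \(k\)-transversal.
\end{lemma}

\begin{proof}
If \(v\) is redundant, every maximal clique of \(G\) contains a maximal
clique of \(G-v\). So a \(k\)-transversal of \(G-v\) will do.

Now let \(w\,z\,y\,w'\) be a rooted path. Take a \(k\)-transversal
\(P_1,\ldots,P_k\) of the base \(G'=G-\{z,y,w'\}\). The roots are
nonadjacent and have the same neighbours in \(G-\{z,y\}\). Hence a maximal
clique of \(G\) that avoids \(z\) and \(y\) is a maximal clique of \(G'\),
after \(w'\) is replaced by \(w\) if it is present. Every other maximal
clique of \(G\) consists of an edge of the path and a maximal clique
\(Q_0\) of \(T\). By (R2) and (R3), \(Q_0\cup\{w\}\) is a maximal clique of
\(G'\).

If \(w\) lies in no \(P_i\), then the union of the \(P_i\) meets every such
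\(Q_0\). The same list is then a \(k\)-transversal of \(G\).

Otherwise, say \(w\in P_1\). Replace \(P_1\) by \(P=P_1\cup\{w',z\}\).
This set contains both roots and meets every edge of the path, so all
maximal cliques of \(G\) are met. It remains to show that \(P\) is perfect.

By Theorem~\ref{thm:lovasz}, \(P\sm\{z\}\) is perfect. Suppose that \(P\)
contains an odd hole or odd antihole \(Z\), necessarily through \(z\). The
vertex \(w\) is adjacent to \(z\) and to all other neighbours of \(z\) in
\(P\), so \(w\notin Z\). The neighbours of \(z\) in \(Z\) therefore lie in
\(T\). Replacing \(z\) by \(w\) cannot give a copy of \(Z\), so \(Z\)
contains a vertex \(d\in U\). By (R3), \(z\) and \(d\) have no common
neighbour in \(Z\). Thus \(Z\) is a hole of length at least seven.

Let \(c,t,z,t',c'\) be consecutive on \(Z\). The vertices \(c,c'\) are
nonadjacent to \(z\), so they are not in \(T\). Neither is \(w'\), which is
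adjacent to both \(t\) and \(t'\). By (R3), both \(c\) and \(c'\) are
adjacent to \(d\). So \(Z\) has length six, a contradiction.
\end{proof}

\section{The auxiliary clique \texorpdfstring{\(\boldsymbol{K}\)}{K}}
\label{sec:clique}

Throughout this section, \(G\) is a wide graph that contains a triangle.
By Lemma~\ref{lem:edge}, there is a connected set \(D\) that contains an
odd hole \(C\) and is anticomplete to a triangle edge. Choose \(D\) maximal
with these properties. Let \(N\) be the set of vertices outside \(D\) with
a neighbour in \(D\), and put
\[
 S=V(G)\sm(D\cup N),\qquad D(x)=N(x)\cap D\quad(x\in N).
\]
The set \(N\) and all the sets \(D(x)\) are nonempty. The maximality of
\(D\) implies that
\begin{equation}\label{eq:hits}
 \text{each vertex of \(N\) is adjacent to an end of each triangle edge
 in \(S\).}
\end{equation}
In particular, every \(x\in N\) has a neighbour in \(S\). By (B3), the
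components of \(D(x)\) are modules of \(G[D]\). By
Lemma~\ref{lem:wide}(ii), \(D(x)\cap C\) is independent.

\begin{lemma}\label{lem:boundary}
Let \(x,x'\in N\) be adjacent.
\begin{enumerate}
\item If a vertex of \(S\) splits \(xx'\), then
\(D(x)\cap D(x')=\varnothing\).
\item If \(D(x)\cap D(x')=\varnothing\) and \(x,x'\) have a common
neighbour in \(S\), then \(D(x)\) is complete to \(D(x')\), and no set
\(D(x'')\) with \(x''\in N\) meets both.
\end{enumerate}
Moreover,
\begin{enumerate}
\setcounter{enumi}{2}
\item there is no triangle \(x_1x_2x_3\) in \(N\) with
\(D(x_1),D(x_2),D(x_3)\) pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), suppose that \(u\in D(x)\cap D(x')\). Let \(Z\) be the union of
the components of \(D(x)\) and \(D(x')\) that contain \(u\). It is a module
of \(G[D]\). Two independent sets cannot cover \(C\), so \(Z\neq D\). Since
\(D\) is connected, some \(u'\in D\sm Z\) is complete to \(Z\). This vertex
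is adjacent to \(u\), so it lies in neither \(D(x)\) nor \(D(x')\). Thus
\(u'\) is private at \(u\) in \(uxx'\), and it is nonadjacent to the
splitting vertex in \(S\). This contradicts (B2).

The first assertion of (ii) follows from (B1). Suppose that \(D(x'')\)
contains \(c\in D(x)\) and \(d\in D(x')\). Let \(Z\) be the component of
\(D(x'')\) containing the edge \(cd\), and let \(Z'\) be the set of
vertices of \(D\sm Z\) complete to \(Z\). By Lemma~\ref{lem:wide}(i), \(C\)
lies in neither \(Z\) nor \(Z'\). Its complement is connected, so it does
not lie in \(Z\cup Z'\). Since \(D\) is connected and \(Z\) is a module of
it, some \(u\in Z'\) has a neighbour \(e\in D\) anticomplete to \(Z\). As
\(e\) is nonadjacent to \(c\) and \(d\), it is not in \(D(x)\cup D(x')\).
By symmetry we may assume that \(u\notin D(x')\). In the triangle \(cdu\),
the nonadjacent vertices \(x'\) and \(e\) are private at \(d\) and \(u\), a
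contradiction.

For (iii), suppose that such a triangle exists. By (B1), the three sets
\(D(x_i)\) are complete to one another. Choose \(c_i\in D(x_i)\), and put
\(X=\{c_1,c_2,c_3\}\). Then \(X\) is a triangle, \(x_i\) is private at
\(c_i\), and every vertex in one of the sets \(D(x_i)\) has at least two
neighbours in \(X\). It follows from (B1) that no vertex of \(D\) has
exactly one neighbour in \(X\).

Suppose that some \(e'\in D\) has no neighbour in \(X\). By connectivity,
we can choose \(e'\) adjacent to a vertex \(e\in D\sm X\) that has two
neighbours in \(X\), say \(c_1,c_2\). We may assume that
\(e\notin D(x_1)\). Then \(e'\) and \(x_1\) violate (B1) for the triangle
\(ec_1c_2\). So every vertex of \(D\) has at least two neighbours in \(X\),
and the sets \(D_i=D\sm N(c_i)\) are pairwise disjoint.

These sets are complete to one another. Indeed, suppose that \(e\in D_1\)
and \(e'\in D_2\) are nonadjacent. Neither is in \(X\). We cannot have both
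\(e\in D(x_1)\) and \(e'\in D(x_2)\), so by symmetry
\(e'\notin D(x_2)\). Also \(e\notin D(x_2)\), because \(e\) is nonadjacent
to \(c_1\). Then \(x_2\) and \(e'\) violate (B1) for \(ec_2c_3\).

Finally, \(C\) meets every \(D_i\) by Lemma~\ref{lem:wide}(i). Hence \(C\)
contains a triangle, a contradiction.
\end{proof}

Let \(K\) be a component of \(S\) that contains a triangle edge. All
neighbours of \(K\) outside \(K\) lie in \(N\).

\begin{lemma}\label{lem:clique}
The set \(K\) is a clique, and every vertex of \(N\) has at most one
nonneighbour in \(K\).
\end{lemma}

\begin{proof}
Some \(x_0\in N\) is complete to an edge of \(K\). This follows from
\eqref{eq:hits} if \(K\) contains a triangle. Otherwise we take the third
vertex of a triangle on an edge of \(K\).

Let \(x\in N\), and let \(Z\) be a component of \(N(x)\cap K\) with at
least two vertices. We claim that
\begin{equation}\label{eq:join}
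 K\sm Z\text{ is complete to }Z.
\end{equation}
By (B3), \(Z\) is a module of \(G[K]\). So if the claim fails, some
\(u\in K\sm Z\) is complete to \(Z\) and has a neighbour \(e\in K\)
anticomplete to \(Z\). Since \(G\) is prime, some vertex \(x'\) outside
\(Z\) splits an edge \(z_1z_2\) of \(Z\), and necessarily \(x'\in N\). Say
\(x'\) is adjacent to \(z_1\). As \(uz_2\) is a triangle edge, \(x'\) is
adjacent to \(u\). Take \(d\in D(x')\). Applying (B1) to \(x'z_1u\) shows
that \(e\) is adjacent to \(x'\). But then \(d\) and \(z_2\) violate (B1)
for \(x'ue\). This proves \eqref{eq:join}.

Put \(M_x=K\sm N(x)\) for \(x\in N\). Taking \(x=x_0\) in \eqref{eq:join}
shows that every edge of \(K\) is a triangle edge. So each \(M_x\) is
independent, by \eqref{eq:hits}. If \(x\) is complete to an edge of \(K\),
then \eqref{eq:join} also shows that \(M_x\) is complete to \(K\sm M_x\).

Suppose first that \(K\) contains a triangle. Every \(x\in N\) is then
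complete to an edge of \(K\), so each nonempty \(M_x\) is a component of
the complement of \(G[K]\). These sets are therefore equal or disjoint.
Each is a module of \(G\), and so is the set of vertices of \(K\) that lie
in none of them. As \(G\) is prime, all these sets have at most one vertex,
and the lemma follows.

Suppose now that \(K\) is triangle-free. Every vertex of \(N\) that is
complete to an edge of \(K\), including \(x_0\), is then complete to \(K\).
Since \(K\) is not a module, some \(x\in N\) has \(M_x\neq\varnothing\).
Thus \(K\) is connected and bipartite, with sides \(N(x)\cap K\) and
\(M_x\). Likewise, the neighbourhood in \(K\) of any vertex of \(N\) is
\(K\) or one of the sides.

Suppose that \(y\in N(x)\cap K\) and \(z'\in M_x\) are nonadjacent, and let
\(z\in M_x\) be adjacent to \(y\). If \(x\) is nonadjacent to \(x_0\), then
\(x\) and \(z'\) violate (B1) for \(x_0yz\). Otherwise
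\(D(x)\cap D(x_0)=\varnothing\) by Lemma~\ref{lem:boundary}(i), and \(z'\)
and any vertex of \(D(x)\) violate (B1) for \(xx_0y\). Hence \(K\) is
complete bipartite. Both sides are modules of \(G\), so \(K\) is a single
edge, and again the lemma follows.
\end{proof}

For \(y\in K\), let \(N_y\) be the set of vertices of \(N\) nonadjacent to
\(y\). Let \(N_0\) be the set of vertices of \(N\) complete to \(K\). These
sets partition \(N\), and we call them its \emph{classes}.

\begin{lemma}\label{lem:classes}
Let \(y,z\in K\) be distinct, and let \(t\in N\) be adjacent to both.
\begin{enumerate}
\item Adjacent vertices in different classes have no common neighbour
outside \(K\cup N\).
\item If \(w\in N_y\) is nonadjacent to \(t\), then \(D(t)\subseteq D(w)\).
\item The vertex \(t\) is complete or anticomplete to \(N_y\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let \(x,x'\) be the two vertices, with \(k\in K\) adjacent to
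\(x\) and not to \(x'\). They have no common neighbour in \(D\), by
Lemma~\ref{lem:boundary}(i). If they had one in \(S\sm K\), then \(k\) and
any vertex of \(D(x')\) would violate (B1) for the resulting triangle.
Statement (ii) is (B2) for the triangle \(tyz\).

For (iii), suppose that \(t\) is adjacent to \(w\in N_y\) and nonadjacent
to \(v\in N_y\). Then \(D(t)\cap D(w)=\varnothing\) by (i), and
\(D(t)\subseteq D(v)\) by (ii). If \(v\) is adjacent to \(w\), then \(y\)
and any vertex of \(D(t)\) violate (B1) for \(vwz\). So \(v\) is private at
\(z\) in \(ztw\), and (B1) gives \(D(w)\subseteq D(v)\). Thus \(D(v)\)
meets both \(D(t)\) and \(D(w)\), contrary to
Lemma~\ref{lem:boundary}(ii).
\end{proof}

\begin{proposition}\label{prop:piece}
Every wide graph that contains a triangle has a redundant vertex or a
rooted path.
\end{proposition}

\begin{proof}
Assume that no vertex is redundant. We first find distinct \(y,z\in K\) and
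\(b\in N\) such that
\begin{equation}\label{eq:b}
 b\text{ is adjacent to \(y\) and \(z\), and has neighbours in both
 \(N_y\) and \(N_z\).}
\end{equation}

\smallskip\noindent\emph{Cliques with at least three vertices.}
Let \(|K|\geq3\), and suppose that \(N_s=\varnothing\) for some \(s\in K\).
Take a maximal clique \(Q\ni s\) with a witness. The witness lies outside
\(K\cup N\), so \(Q\cap K=\{s\}\). By maximality, \(Q\) meets \(N_y\) for
each \(y\in K\sm\{s\}\). This contradicts Lemma~\ref{lem:classes}(i).

We can therefore choose distinct \(y_1,y_2,y_3\in K\) and vertices
\(x_i\in N_{y_i}\). By Lemma~\ref{lem:classes}, the sets \(D(x_i)\) and
\(D(x_j)\) are disjoint when \(x_i,x_j\) are adjacent, and equal when they
are not. The three vertices \(x_i\) are not pairwise nonadjacent, by (B1)
for \(x_1y_2y_3\). Nor do they span exactly one edge, since all three sets
\(D(x_i)\) would then be equal. Hence one of them is adjacent to the other
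two, which gives \eqref{eq:b}.

\smallskip\noindent\emph{Cliques with two vertices.}
Let \(K=\{y,z\}\). Since \(yz\) is a triangle edge,
\(N_0\neq\varnothing\). Suppose that no vertex of \(N_0\) has neighbours in
both \(N_y\) and \(N_z\). We show that one of the following holds.
\begin{itemize}
\item[(a)] Some maximal clique of \(N_0\) is complete to \(N_y\), and
\(N_y\neq\varnothing\).
\item[(b)] \(N_z\) is nonempty and anticomplete to \(N_0\).
\end{itemize}
Take a maximal clique \(Q\ni y\) with a witness. If \(z\in Q\), then
\(Q\sm K\) is a maximal clique of \(N_0\) and the witness is in \(N_y\).
Lemma~\ref{lem:classes}(iii) then gives (a). If \(z\notin Q\), then \(Q\)
meets \(N_z\). If it also contained some \(t\in N_0\), the witness would be
in \(N_y\) by Lemma~\ref{lem:classes}(i), and \(t\) would have neighbours
in both \(N_y\) and \(N_z\). So \(Q\sm\{y\}\subseteq N_z\). The maximality
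of \(Q\) and Lemma~\ref{lem:classes}(iii) give (b).

In the same way, one of the statements (a\('\)), (b\('\)) obtained by
exchanging \(y\) and \(z\) holds. Statement (a) excludes (b\('\)), and
(a\('\)) excludes (b).

If (b) and (b\('\)) hold, choose \(t\in N_0\), \(w\in N_y\) and
\(w'\in N_z\). By (B1) for \(tyz\), the vertices \(w,w'\) are adjacent. But
\(D(t)\subseteq D(w)\cap D(w')\) by Lemma~\ref{lem:classes}(ii), contrary
to Lemma~\ref{lem:classes}(i).

If (a) and (a\('\)) hold, let \(Q_0\) be the clique in (a), and take
\(t'\in N_0\) with a neighbour in \(N_z\). Then \(t'\) is anticomplete to
\(N_y\), so \(t'\notin Q_0\), and some \(t\in Q_0\) is nonadjacent to
\(t'\). Let \(w\in N_y\). The sets \(D(t)\) and \(D(w)\) are disjoint, and
\(t'\) is private at \(z\) in \(ztw\). By (B1) and
Lemma~\ref{lem:classes}(ii),
\[
 D(t)\subseteq D(t')\subseteq D(w),
\]
a contradiction. Thus \eqref{eq:b} holds in this case too.

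\smallskip\noindent\emph{The rooted path.}
Let \(T=(K\cup N)\sm(\{y,z\}\cup N_y\cup N_z)\), the set of common
neighbours of \(y\) and \(z\). It contains \(b\). By
Lemma~\ref{lem:classes}(iii), \(b\) is complete to \(N_y\cup N_z\). By
Lemmas~\ref{lem:classes}(i) and~\ref{lem:boundary}(iii), \(N_y\) is then
anticomplete to \(N_z\).

Take any \(w\in N_y\) and \(w'\in N_z\). The vertex \(w'\) is private at
\(b\) in \(zbw\), so \(D(w)\subseteq D(w')\). By symmetry, equality holds.
Hence all vertices of \(N_y\cup N_z\) have the same neighbourhood \(U\) in
\(D\).

Let \(t\in T\cap N\). By (B1) for \(tyz\), the vertex \(t\) is adjacent to
\(w\) or \(w'\), and so \(D(t)\cap U=\varnothing\). By
Lemma~\ref{lem:classes}(ii), \(t\) is therefore adjacent to both. Thus
\(T\) is complete to \(N_y\cup N_z\) and anticomplete to \(U\).

Next we show that \(S=K\). Otherwise some \(s\in S\sm K\) has a neighbour
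in \(N\). By symmetry, we can choose \(w\in N_y\) and \(t\in T\cap N\) so
that \(s\) is adjacent to at least one of them. By
Lemma~\ref{lem:classes}(i), it is adjacent to exactly one. The other has a
neighbour in \(D\) that is private in the triangle \(ztw\), and this
contradicts (B1).

It follows that \(N_y\) and \(N_z\) are modules of \(G\). So
\(N_y=\{w\}\) and \(N_z=\{w'\}\), and the path \(w\,z\,y\,w'\) satisfies
(R1) and (R2). A vertex outside \(T\) and the path that has a neighbour in
\(T\) belongs to \(D(t)\) for some \(t\in T\cap N\). It is complete to
\(U\) by Lemma~\ref{lem:boundary}(ii), applied to \(t\) and \(w\). This
gives (R3).
\end{proof}

\section{The characterisation}\label{sec:characterisation}

The next statement contains what we need for both main theorems.

\begin{proposition}\label{prop:transversal}
Let \(k\geq1\), and let \(G\) be a nonempty bull-free graph with
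\(\ct(G)\leq2k+1\). If \(k=1\), or if \(G\) is locally perfect, then \(G\)
has a \(k\)-transversal.
\end{proposition}

\begin{proof}
The hypotheses pass to induced subgraphs, and we use induction on
\(|V(G)|\). Transversals of the components can be combined, so assume that
\(G\) is connected.

Suppose that \(X\) is a proper module with at least two vertices. There is
a perfect set \(P_X\subseteq X\) meeting every maximal clique of \(G[X]\).
If \(k=1\), this follows by induction. If \(G\) is locally perfect, take
\(P_X=X\), which lies in the neighbourhood of a vertex. Choose \(x\in X\)
and a \(k\)-transversal of \(G'=G-(X\sm\{x\})\). Wherever \(x\) occurs in
it, replace \(x\) by \(P_X\). The resulting sets are perfect by
Theorem~\ref{thm:lovasz}. A maximal clique of \(G\) is either a maximal
clique of \(G'\) avoiding \(x\), or is obtained from one containing \(x\)
by replacing \(x\) with a maximal clique of \(G[X]\). So we have a
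\(k\)-transversal of \(G\).

If some \(M(v)\) is perfect, then \(M(v)\cup\{v\}\) is perfect and meets
every maximal clique. We may therefore assume that \(G\) is wide.

If \(G\) contains a triangle, apply Proposition~\ref{prop:piece} and
Lemma~\ref{lem:extension}. Otherwise its maximal cliques are its edges.
Colour \(G\) with \(2k+1\) colours, discard one colour class, and group the
others into \(k\) pairs. The pairs induce bipartite graphs, and their union
meets every edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:transversal} with \(k=1\) shows that (iv) implies
(iii). For positive weights, every clique of maximum weight is maximal, so
(iii) implies (ii). Taking all weights equal to one gives (i). Finally, a
perfect division of a triangle-free graph partitions it into a bipartite
graph and an independent set. Hence (i) implies (iv).
\end{proof}

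In particular, a bull-free MNPD graph has a triangle-free induced subgraph
that is not 3-colourable, and by minimality it equals that subgraph. The
bull-free MNPD graphs are therefore the minimal triangle-free graphs that
are not 3-colourable, as stated in the introduction.

\section{The chromatic consequence}\label{sec:chromatic}

Fix \(t\geq2\), and put
\[
 k=\lfloor t/2\rfloor,\qquad p=\lceil\log_2t\rceil+5.
\]
Let \(H\) be a locally perfect bull-free graph with \(\ct(H)\leq t\). By
Proposition~\ref{prop:transversal}, it has a \(k\)-transversal. The union
of this transversal can be coloured with \(k\,\om(H)\) colours, and
deleting it lowers the clique number. By induction,
\begin{equation}\label{eq:local}
 \chi(H)\leq k\binom{\om(H)+1}{2}.
\end{equation}

To deal with modules we work with weights. Sorting vertices into dyadic
weight ranges follows the treatment of substitution by Chudnovsky, Penev,
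Scott and Trotignon \cite{CPST2013}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:chi}]
Let \(G\) be bull-free with \(\ct(G)\leq t\). Let \(h\) be a positive
integral weighting, and let \(W\) be the maximum weight of a clique. We
show that each vertex \(v\) can be given \(h(v)^p\) colours from a palette
of size \(W^p\), so that adjacent vertices receive disjoint sets. The
theorem is the case \(h=1\). We use induction on
\(|V(G)|+\sum_vh(v)\), and may assume that \(G\) is connected.

Suppose that \(X\) is a proper module with at least two vertices, and let
\(W_X\) be the maximum weight of a clique in \(X\). Replace \(X\) by a
single vertex of weight \(W_X\). This does not change \(W\). By induction
the new graph can be coloured, and \(X\) can then be coloured with the
\(W_X^p\) colours given to that vertex. So we may assume that \(G\) is
prime.

Suppose that some \(M(v)\) is perfect, and put \(P=M(v)\cup\{v\}\). Lower
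every weight on \(P\) by one and delete the vertices of weight zero. Since
\(P\) meets every maximal clique, induction colours the resulting weighted
graph with \((W-1)^p\) colours. Each \(u\in P\) still needs \(g(h(u))\)
colours, where
\[
 g(n)=n^p-(n-1)^p=\sum_{i=0}^{p-1}n^i(n-1)^{p-1-i}.
\]
The ratio \(g(n)/n\) is nondecreasing for \(n\geq1\), so these demands add
up to at most \(g(W)\) on each clique. Substituting cliques for the
vertices of \(P\) and using Theorem~\ref{thm:lovasz}, we can meet them with
\(g(W)\) new colours. The total is \(W^p\).

We may now assume that \(G\) is wide, and hence locally perfect. For
\(j\geq1\), let
\[
 V_j=\{v:2^{-j-1}W<h(v)\leq2^{-j}W\}.
\]
Cliques in \(V_j\) have fewer than \(2^{j+1}\) vertices, so
\(\chi(G[V_j])\leq k\,2^{2j+1}\leq t\,4^j\) by \eqref{eq:local}. Since
\(t\leq2^{p-5}\), the demands on \(V_j\) can be met with at most
\[
 t\,4^j(2^{-j}W)^p\leq2^{p-5-j(p-2)}W^p\leq2^{-j-2}W^p
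\]
colours. Use disjoint parts of the palette for the different sets \(V_j\).

The uncoloured vertices have weight greater than \(W/2\), so they are
pairwise nonadjacent. Let \(v\) be one of them. It has a neighbour, and so
there is a \(j\geq1\) with \(2^{-j-1}W<W-h(v)\leq2^{-j}W\). All neighbours
of \(v\) lie in sets \(V_i\) with \(i\geq j\), and together they use at
most \(2^{-j-1}W^p\) colours. As
\[
 h(v)^p\leq h(v)W^{p-1}<(1-2^{-j-1})W^p,
\]
enough colours remain for \(v\).
\end{proof}

\appendix

\section{The lower bound on the exponent}\label{app:lower}

We use iterated substitution, as in \cite{Hajebi2025}, starting from a
graph obtained by Erd\H{o}s's deletion method \cite{Erdos1959}. Write
\(\alpha(H)\) for the independence number of \(H\).

\paragraph{The starting graph.}
Fix \(t\geq2\) and \(\varepsilon>0\). Take \(t\) disjoint sets of size
\(n\), and join each pair of vertices in different sets independently with
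probability \(n^{-3/4}\). The expected number of triangles is
\(O(n^{3/4})\). The probability that two subsets of size at least
\(\varepsilon n\), in different sets, have no edge between them is at most
\(t^24^n\exp(-\varepsilon^2n^{5/4})\). So for large \(n\) there is an
outcome with \(o(n)\) triangles and no such pair of subsets. Deleting a
vertex from each triangle leaves a triangle-free \(t\)-colourable graph
\(H\) with
\[
 |V(H)|=(t-o(1))n,\qquad \alpha(H)\leq(1+t\varepsilon)n.
\]
Thus \(|V(H)|/\alpha(H)\) can be made arbitrarily close to \(t\).

\paragraph{The substitution.}
Given \(m\), choose such an \(H\), with at least one edge, so that
\((|V(H)|/\alpha(H))^m>t^m-1\). Let \(H_1=H\), and obtain \(H_{i+1}\) by
substituting a copy of \(H_i\) for every vertex of \(H\). The bull is
prime, so each \(H_i\) is bull-free.

A connected triangle-free induced subgraph of \(H_{i+1}\) either lies in
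one copy of \(H_i\) or meets every copy in an independent set. In the
second case it inherits a \(t\)-colouring from \(H\). Hence
\(\ct(H_m)\leq t\). Finally, \(\om(H_m)=2^m\) and
\(\alpha(H_m)=\alpha(H)^m\), so
\[
 \chi(H_m)\geq\frac{|V(H)|^m}{\alpha(H)^m}>t^m-1.
\]
Therefore \(\chi(H_m)\geq t^m=\om(H_m)^{\log_2t}\). This completes the
proof of Theorem~\ref{thm:chi}.

\end{document}
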